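\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\proof}{\par\medskip\noindent{\sc Proof.\ }}
\newcommand{\proofof}[1]{\par\bigskip\noindent{\sc Proof of #1.\ }}
\newcommand{\eop}{\ $\square$\par\bigskip}

\title{How many of the Widder--Sokal inequalities\\
       may be left unchecked at each point?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal characterized the generalized Stieltjes functions of order $\lambda>0$
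by a double sequence of differential inequalities $F_{n,k}(x)\ge0$.
We show that many of these may be left unchecked, in a way that depends
arbitrarily on $x$. It suffices that at each $x$ only finitely many
inequalities with $\min(n,k)\le1$ fail, and that the number of failures with
$n+k\le N$ is eventually at most $a(x)N^{3/2}$, where $a(x)<2/3$.
The constant $2/3$ is best possible for every $\lambda$.
The proof yields a corresponding sharp form of Hausdorff's moment theorem.
\end{abstract}

\bigskip\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
26A48, 44A60 (Primary); 30D15, 30E05, 44A15, 60J10 (Secondary).

\clearpage

Fix $\lambda>0$. The class $\cS_\lambda$ of {\em generalized Stieltjes
functions of order $\lambda$}\/ consists of the functions
\[
  f(x)\;=\;C_0+\int_{[0,\infty)}\frac{d\rho(t)}{(x+t)^\lambda}\qquad(x>0),
\]
where $C_0\ge0$ and $\rho$ is a nonnegative measure that makes the integral
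finite. Membership in $\cS_\lambda$ can be read off from the signs of
\[
  F_{n,k}(x)\;=\;(-1)^n\sum_{j=0}^k\binom kj
  \frac{\Gamma(n+k+\lambda)}{\Gamma(n+j+\lambda)}\,x^jf^{(n+j)}(x).
\]
This was shown by Widder \cite{Widder} for $\lambda=1$ and by Sokal for all
$\lambda$:

\begin{theorem}\label{thm.sokal}
{\bf\cite[Theorem 2]{Sokal}}\
A function $f\colon(0,\infty)\to\R$ belongs to $\cS_\lambda$ if and only if
it is $C^\infty$ and $F_{n,k}(x)\ge0$ for all $n,k\ge0$ and all $x>0$.
\end{theorem}

For $\lambda=1$, Widder also proved that the inequalities for $F_{0,0}$ and
$F_{k-1,k}$ ($k\ge1$) imply the others. The representation theory of
Hirschman and Widder \cite{HW} contains results of the same kind for a large
class of kernels, and Sokal \cite[Remark~1]{Sokal} asked which other
subfamilies suffice. Koumandos and Pedersen \cite{KP} showed that
$F_{n,k}=(-1)^nF_{0,k}^{(n)}$ for every $\lambda$, and described the functions
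that satisfy the inequalities with $k$ below a given bound. Bondesson and Simon
\cite{BS} described those that satisfy Widder's conditions up to a finite order.

In all these works an inequality that is assumed at all is assumed on the
whole half-line, so that it can be integrated. Here we let the available
inequalities vary arbitrarily from point to point, and we only count the
missing ones. Call $F_{n,k}(x)\ge0$ a {\em boundary inequality}\/ if
$\min(n,k)\le1$, and put
\[
  V_N(x)\;=\;\#\{(n,k):\ n+k\le N,\ F_{n,k}(x)<0\}.
\]
Our main result strengthens Theorem~\ref{thm.sokal} as follows.

\begin{theorem}\label{thm.main}
For $\lambda>0$ and $f\colon(0,\infty)\to\R$, the following are equivalent:
\begin{itemize}
\item[(a)] $f\in\cS_\lambda$.
\item[(b)] $f$ is $C^\infty$, and at every $x>0$ only finitely many boundary
inequalities fail and
\[
  \limsup_{N\to\infty}\ \frac{V_N(x)}{N^{3/2}}\;<\;\frac23\,.
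\]
\item[(c)] $f$ is real-analytic, and at some $x>0$ only finitely many boundary
inequalities fail and $V_N(x)=o(N^{3/2})$.
\end{itemize}
\end{theorem}

No uniformity in $x$ and no growth condition is assumed in (b). For example,
at each point and for each $N$ we may disregard any $0.99\sqrt N$ of the
non-boundary inequalities with $n+k=N$.

As in \cite{Sokal}, the link to the integral representation is the Hausdorff
moment problem. For a real sequence ${\bf c}=(c_n)_{n\ge0}$ write
\[
  c_{n,k}=\sum_{j=0}^k(-1)^j\binom kj c_{n+j},\qquad
  B_N=\{n:\ 0\le n\le N,\ c_{n,N-n}<0\}.
\]
By Hausdorff's theorem \cite{Hausdorff}, ${\bf c}$ is the moment sequence of a
nonnegative measure on $[0,1]$ exactly when all the sets $B_N$ are empty.
We measure the size of these sets near a point $p\in[0,1]$ by
\[
  \Theta(p)\;=\;\lim_{\delta\downarrow0}\ \liminf_{N\to\infty}\
  \frac{\#\{n\in B_N:\ |n/N-p|<\delta\}}{\sqrt N}\,.
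\]

\begin{theorem}\label{thm.seq}
Let ${\bf c}$ be a real sequence such that
\begin{itemize}
\item[(H1)] $c_{n,k}<0$ for only finitely many $(n,k)$ with $\min(n,k)\le1$;
\item[(H2)] $V_N:=|B_0|+\dots+|B_N|=O(N^{3/2})$.
\end{itemize}
If ${\bf c}$ is not a Hausdorff moment sequence, then there is $p\in[0,1]$ with
\[
  \Theta(p)>0\qquad\text{and}\qquad\Theta(p)\ge2\sqrt{p(1-p)}.
\]
\end{theorem}

\medskip
{\bf Remarks.}
1. The constants are sharp. For $(x+t)^{-\lambda}$ we have
$F_{n,k}(x)=(\lambda)_{N}\,t^k(x+t)^{-N-\lambda}$, where $N=n+k$ and
$(\lambda)_N=\Gamma(N+\lambda)/\Gamma(\lambda)$; see \cite{Sokal}.
Fix $t>0$, differentiate twice in $t$, and put $p=x/(x+t)$. We find that for
$f(x)=(x+t)^{-\lambda-2}$,
\[
  F_{n,k}(x)<0\quad\Longleftrightarrow\quad
  \bigl[k-\tfrac12-(N+\lambda)(1-p)\bigr]^2<(N+\lambda)\,p(1-p)+\tfrac14 .
\]
So $f\notin\cS_\lambda$, finitely many boundary inequalities fail at each
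point, and $2\sqrt{Np(1-p)}+O(1)$ inequalities with $n+k=N$ fail. This gives
equality in Theorem~\ref{thm.seq} for the sequence \eqref{eq.cx} below.
Moreover,
\[
  \lim_{N\to\infty}\frac{V_N(x)}{N^{3/2}}\;=\;\frac23\cdot\frac{2\sqrt{xt}}{x+t}.
\]
Hence equality cannot be allowed in (b) even at one point. Taking $t$ large,
we see that $o(N^{3/2})$ in (c) cannot be replaced by $\eps N^{3/2}$ for any
$\eps>0$.

2. Each of the four boundary lines is needed. The functions $-1$, $x$,
$-x^{-\lambda}$ and $x^{-\lambda-1}$ violate exactly the inequalities with
$n=0$, $n=1$, $k=0$ and $k=1$, respectively, so that $V_N(x)=O(N)$.

3. The endpoints cannot be excluded from Theorem~\ref{thm.seq}, and $\Theta$
has no universal positive lower bound there. For
$c_n=1/(n+1)+\eps^n/(4)_n$ we have, in terms of Laguerre polynomials,
\[
  c_{n,k}=\frac{n!\,k!}{(n+k+1)!}
  +\frac{\eps^n}{(4)_n}\,\frac{L_k^{(n+3)}(\eps)}{L_k^{(n+3)}(0)}.
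\]
As $k\to\infty$, the first term has order $k^{-n-1}$ and the second oscillates
with amplitude of order $k^{-n/2-7/4}$ \cite[Theorem~8.22.1]{Szego}. For fixed
$k$ the second term is negligible as $n\to\infty$. Thus (H1) holds, but
$c_{2,k}<0$ infinitely often. The zeros of $L_k^{(\alpha)}$, $\alpha>0$, exceed
$\alpha^2/(4k+2\alpha+2)$, by \cite[Theorem~6.31.3]{Szego} and the bound
$j_{\alpha,1}>\alpha$ for the first Bessel zero. Hence
$B_N\subseteq[0,2\sqrt{\eps(N+2)}\,]$, so $\Theta(0)\le2\sqrt\eps$ and
$\Theta=0$ elsewhere.
\eop

The proof has four parts. Few failures mean few changes of sign, and this makes
${\bf c}$ the moment sequence of an ultradistribution
(Lemmas~\ref{lem.signs} and~\ref{lem.gevrey}). An argument with P\'olya's urn
shows that the ultradistribution becomes locally positive after multiplication
by a polynomial (Lemma~\ref{lem.urn}); this property is the local form of
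definitizability in the sense of Langer \cite{Langer}. Rescaling at a point
where positivity fails leads to the heat equation, which supplies the sharp
constant (Lemmas~\ref{lem.heat} and~\ref{lem.interior}). Finally, the endpoints
are treated by the Phragm\'en--Lindel\"of principle
(Lemmas~\ref{lem.type} and~\ref{lem.end}).

\begin{lemma}\label{lem.signs}
Let $a(0),\dots,a(N)$ be real numbers with at most $Z$ changes of sign, where
$Z\ge1$ is an integer. Suppose that $|\sum_na(n)s^n|\le M$ for $0\le s\le1$.
Then
\[
  \sum_n|a(n)|\,e^{-2\kappa n}\;\le\;M\,(6/\kappa)^{2Z}\qquad(0<\kappa\le1).
\]
\end{lemma}

\proof
Choose distinct $\nu_1,\dots,\nu_Z\in\{\frac12,\frac32,\dots\}$ such that
$a(n)\prod_i(n-\nu_i)$ does not change sign, placing any superfluous $\nu_i$
beyond $N$. Put $v(n)=Z/(n+Z)=\int_0^1s^n\,Zs^{Z-1}ds$. Every power $v(n)^j$ is
the $n$th moment of a probability measure on $[0,1]$, so
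$|\sum_na(n)v(n)^j|\le M$. Expanding the product below, we get
\[
  \sum_n|a(n)|\prod_i|v(n)-v(\nu_i)|
  =\Bigl|\sum_na(n)\prod_i\bigl(v(n)-v(\nu_i)\bigr)\Bigr|\le2^ZM.
\]
For fixed $n$, number the $\nu_i$ so that $d_i=|n-\nu_i|$ is nondecreasing.
Then $d_i\ge i/4$, and
\[
  |v(n)-v(\nu_i)|=\frac{v(n)\,d_i}{\nu_i+Z}\ge\frac{v(n)\,d_i}{d_i+n+Z}
  \ge\frac{i}{5Z}\,v(n)^2 .
\]
Since $Z!\ge(Z/e)^Z$, it follows that $\sum_n|a(n)|v(n)^{2Z}\le(10e)^ZM$.
Now use $v(n)\ge\kappa e^{-\kappa n/Z}$ and $10e<36$.
\eop

From here until the proof of Theorem~\ref{thm.main}, ${\bf c}$ is a sequence
satisfying (H1) and (H2). We fix $K\ge1$ with $V_N\le KN^{3/2}$ for all large
$N$. The letter $C$ denotes constants that may change from line to line.
Let $L$ be the linear functional on polynomials with $L(u^n)=c_n$, so that
\begin{equation}\label{eq.pascal}
  c_{n,k}=L\bigl(u^n(1-u)^k\bigr)=c_{n+1,k}+c_{n,k+1}.
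\end{equation}
The reflection $u\mapsto1-u$ interchanges $n$ and $k$ and preserves the
hypotheses. Put
\[
  a_N(n)=\binom Nn c_{n,N-n},\qquad A_N(r)=\sum_n|a_N(n)|\,r^n,
\]
\[
  \Phi_N(s)=\sum_na_N(n)s^n=L\bigl((1-u+su)^N\bigr).
\]

By (H1) and \eqref{eq.pascal}, the sequences $c_{n,0}$ and $c_{0,k}$ are
eventually nonnegative and nonincreasing. They are therefore bounded in modulus
by some $M$. Since $1-u+su=s+(1-s)(1-u)$, we get $|\Phi_N(s)|\le M$ on $[0,1]$.

Adding adjacent terms of a sequence creates no changes of sign. So by
\eqref{eq.pascal} the number of changes of sign of $a_N$ is nondecreasing in
$N$. For large $N$ some $N'\in(N,2N]$ has $|B_{N'}|\le3K\sqrt N$, and hence
$a_N$ has at most $6K\sqrt N$ changes of sign. Lemma~\ref{lem.signs}, first
with $\kappa=1/N$ and then with $\kappa$ fixed, gives
\begin{align}
  (N+1)A_N(1)&\le C\exp(N^{3/5})&&(N\ge0),\label{eq.A1}\\
  A_N(r)&\le M\exp(C_rK\sqrt N)&&(0<r<1,\ N\text{ large}),\label{eq.Ar}
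\end{align}
where $C_r$ depends only on $r$.

Next consider $\varphi(z)=\sum_nc_n(1-z)^n$. For complex $s\ne1$ with
$|s|\le1$ we have $(1-s)(1-u+zu)=(z-s)-(z-1)(1-u+su)$. Therefore
\begin{equation}\label{eq.phi}
  \varphi(z)=\frac{1-s}{z-s}\sum_{N\ge0}\Phi_N(s)\Bigl(\frac{z-1}{z-s}\Bigr)^N
\end{equation}
as power series in $z-1$. By \eqref{eq.A1}, the right side converges in the
half-plane $|z-1|<|z-s|$. These half-planes contain $1$ and their union is
$\C\setminus(-\infty,0]$, so $\varphi$ continues analytically to this cut
plane. We shall use three choices of $s$. The choice $s=-z/|z|$, together with
\eqref{eq.A1}, gives
\begin{equation}\label{eq.global}
  \log|\varphi(z)|\le\frac{C}{\Delta(z)^2},\qquad
  \Delta(z):=1-\frac{|z-1|^2}{(|z|+1)^2}\ge\frac{(\Im z)^2}{|z|(|z|+1)^2}.
\end{equation}
The choice $s=0$, for which $\Phi_N(s)=c_{0,N}$, gives
\begin{equation}\label{eq.half}
  |\varphi(z)|\le\frac{2M|z|}{\Re z}\quad(\Re z\ge1),\qquad
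  \varphi(x)\ge-\frac Cx\quad(x\ge1).
\end{equation}
Finally, let $0<\theta<\pi$ and take $1-s=\cos(\theta/2)e^{\pm i\theta/2}$,
with the sign of $\Im z$. For all large $z$ with $|\arg z|\le\theta$ we obtain
\begin{equation}\label{eq.sector}
  |\varphi(z)|\le\sum_NA_N(r)\,e^{-bN/|z|},\qquad
  r=\sin\tfrac\theta2,\quad b=\tfrac12\cos^2\tfrac\theta2 .
\end{equation}
By \eqref{eq.Ar} this implies
\begin{equation}\label{eq.type}
  \log|\varphi(z)|\le C_\theta K^2|z|\qquad(|\arg z|\le\theta,\ |z|\text{ large}),
\end{equation}
where $C_\theta$ depends only on $\theta$.

Let $\cX$ be the Banach algebra of smooth functions on $[0,1]$ with
\[
  \|g\|=\sum_{j\ge0}\frac{\|g^{(j)}\|_\infty}{j!^{6/5}}<\infty .
\]
Let $\cG\subset\cX$ be the Gevrey class of functions with
$\|g^{(j)}\|_\infty\le C^{j+1}j!^{11/10}$ for some $C$. It contains cutoff
functions and partitions of unity. It is stable under products and analytic
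changes of variable, with control of the constant $C$. By a {\em cutoff}\/ we
mean a function $\chi\in\cG$ with $0\le\chi\le1$. Convolving an indicator
function with a rescaled fixed bump function gives, for any interval and any
$0<\eta<1$, a cutoff that equals $1$ on the interval, vanishes outside its
$\eta$-neighborhood, and satisfies
\begin{equation}\label{eq.cutoff}
  \|\chi\|\le C\sum_j(C/\eta)^jj!^{-1/10}\le\exp(C\eta^{-10}).
\end{equation}
The Bernstein polynomials $\cB_Ng$ of a smooth function $g$ satisfy
$\|(\cB_Ng)^{(j)}\|_\infty\le\|g^{(j)}\|_\infty$, and they converge to $g$
uniformly with each derivative \cite{Lorentz}. So for $g\in\cX$ we have
$\|\cB_Ng\|\le\|g\|$ and $\cB_Ng\to g$ in $\cX$. In particular, polynomials
are dense in $\cX$. Note also that $L(\cB_Ng)=\sum_ng(n/N)\,a_N(n)$.

\begin{lemma}\label{lem.gevrey}
$L$ extends to a bounded functional on $\cX$, and
$\varphi(z)=L\bigl((1-u+zu)^{-1}\bigr)$ in the cut plane.
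\end{lemma}

\proof
Let $g$ be a polynomial of degree at most $d$, with $d\ge1$. Then
\[
  L(g)=\frac1{2\pi i}\oint g(w)\,\varphi(1-1/w)\,\frac{dw}w ,
\]
where we integrate over the ellipse $|w|+|w-1|=\cosh\eta$. On this ellipse
$\Delta(1-1/w)=\tanh^2\eta$ and $|w|\ge\eta^2/4$, and Bernstein's inequality
gives $|g(w)|\le e^{d\eta}\|g\|_\infty$. With $\eta=d^{-1/5}$,
\eqref{eq.global} yields $|L(g)|\le\exp(Cd^{4/5})\|g\|_\infty$.

Now let $g$ be any polynomial, and let $g_d$ be its best uniform approximation
of degree at most $d$. Jackson's theorem \cite[Chapter~4]{Cheney} states that
$\|g-g_d\|_\infty\le(C/d)^j\|g^{(j)}\|_\infty$ for $1\le j\le d$. Taking $j$
close to a small multiple of $d^{5/6}$, we get
$\|g-g_d\|_\infty\le C\exp(-d^{5/6}/C)\|g\|$. Since $5/6>4/5$, the
decomposition $g=g_1+\sum_{d\ge1}(g_{d+1}-g_d)$ gives $|L(g)|\le C\|g\|$.

Both sides of the formula for $\varphi$ are analytic in the cut plane, and they
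agree near $z=1$.
\eop

We write $hL$ for the functional $g\mapsto L(hg)$. A functional is
{\em positive near $p$}\/ if it is nonnegative on all nonnegative $g\in\cG$
supported in some fixed neighborhood of $p$. Suppose that a bounded functional
is positive near every point of the support of a cutoff $\chi$. Then its
product with $\chi$ is nonnegative on the polynomials that are nonnegative on
$[0,1]$. By density, this product is given on all of $\cX$ by a nonnegative
measure.

\begin{lemma}\label{lem.urn}
For every $p\in(0,1)$ there is an integer $m\ge0$ such that $(u-p)^{2m}L$ is
positive near $p$.
\end{lemma}

\proof
Fix $\delta>0$ with $2\delta<p<1-2\delta$, put $\gamma=\delta/(256K^2)$, and
let $0<\tau\le1$. Write $h_N=(N+1)a_N$. A {\em run}\/ is a maximal set of
consecutive integers in $B_N$. For an interval $J$, let $Z_N(J)$ be the number
of runs that contain a point $n$ with $n/N\in J$ and $h_N(n)\le-\tau$. The main
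task is to prove that
\begin{equation}\label{eq.bounded}
  Z_N([2\delta,1-2\delta])<8/\gamma\qquad\text{for all large }N.
\end{equation}

Let $N_0$ be large in terms of ${\bf c}$, $K$, $\delta$ and $\tau$. Put
$N_1=\lceil N_0^{3/2}\rceil$ and $\eta=(\log N_0)^{-1/20}$. Let $J$ be a closed
interval, let $J'$ and $J''$ be its closed $\eta$- and $2\eta$-neighborhoods,
and assume that $J''\subseteq[\delta,1-\delta]$. Write $Z=Z_{N_0}(J)$ and
$Z'=Z_{N_1}(J'')$, and assume that $Z\ge1$. We estimate
\[
  H=\max\{|h_{N_1}(n)|:\ n/N_1\in J'\}
\]
from above and from below.

{\em Upper bound.}
Take $N=N_1$. For each run $\{n',\dots,n''\}$ counted by $Z'$, form the
quadratic
\[
  \Bigl(u-\frac{n'-1/2}{N}\Bigr)\Bigl(u-\frac{n''+1/2}{N}\Bigr),
\]
and let $Q$ be the product of these quadratics. By (H1) its zeros lie in
$[0,1]$. Hence $\|Q\|\le4^{Z'}$ and $(2N)^{-2Z'}\le|Q(n/N)|\le1$ for
$0\le n\le N$. By construction, $Q(n/N)h_N(n)\ge-\tau$ whenever $n/N\in J''$.
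By \eqref{eq.cutoff} there is a cutoff $\chi$, equal to $1$ on $J'$ and
supported in $J''$, with $\|\chi\|\le N$. Lemma~\ref{lem.gevrey} gives
\[
  \frac1{N+1}\sum_n\bigl|(\chi Q)(n/N)\,h_N(n)\bigr|
  \le L\bigl(\cB_N(\chi Q)\bigr)+2\tau\le C\,4^{Z'}N+2 .
\]
It follows that
\begin{equation}\label{eq.upper}
  H\le N_1^{3Z'+3}.
\end{equation}

{\em Lower bound.}
Consider P\'olya's urn: $X_{N+1}=X_N+1$ with probability $Y_N=(X_N+1)/(N+2)$,
and $X_{N+1}=X_N$ otherwise. By \eqref{eq.pascal}, $h_N(X_N)$ is a martingale.
So is $Y_N$, and $|Y_{N+1}-Y_N|\le1/(N+3)$.

Choose points $n_1,\dots,n_Z$ in distinct runs, with $n_i/N_0\in J$ and
$h_{N_0}(n_i)\le-\tau$. Start the urn from $X_{N_0}=n_i$, and kill it as soon as
$X_N\notin B_N$ or $X_N/N\notin J'$. Let $\pi_i$ be the probability that it is
still alive at time $N_1$. By the maximal form of Azuma's inequality, $X_N/N$
ever leaves $J'$ with probability at most $2\exp(-\eta^2N_0/8)$. Optional
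stopping and \eqref{eq.A1} therefore give
\begin{equation}\label{eq.stop}
  \tau\le H\pi_i+C\exp\bigl(N_1^{3/5}-\eta^2N_0/8\bigr)\le H\pi_i+\tau/2 .
\end{equation}

For $N_0\le N\le N_1$, let $S_i(N)\subseteq B_N$ be the set of points that the
urn started from $n_i$ can reach alive at time $N$. These sets are nonempty by
\eqref{eq.stop}. They are also disjoint for different $i$. Indeed, between two
runs at time $N_0$ lies a point where $h\ge0$. By the martingale property it is
the start of an infinite path on which $h\ge0$, and a living path can neither
meet nor cross this path.

Let $g_N(n)$ be the probability of surviving from $X_N=n$ to time $N_1$ if
$n\in S_i(N)$, and let $g_N(n)=0$ otherwise. Put $y_n=(n+1)/(N+2)$ and
$g=g_{N+1}$. Then $0\le g_N(n)\le y_ng(n+1)+(1-y_n)g(n)$. Squaring and summing
gives
\[
  \sum_{n=0}^N\frac{g_N(n)^2}{N+1}\le\sum_{n=0}^{N+1}\frac{g(n)^2}{N+2}
  -\sum_{n=0}^N\frac{y_n(1-y_n)}{N+1}\bigl(g(n+1)-g(n)\bigr)^2 .
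\]
In every nonzero term of the last sum, $y_n(1-y_n)\ge\delta/4$. Moreover $g$
vanishes off $S_i(N+1)$, and in particular at $0$. So the Cauchy--Schwarz
inequality gives
\[
  \sum_ng(n)^2\le|S_i(N+1)|^2\sum_n\bigl(g(n+1)-g(n)\bigr)^2 .
\]
Iterating from $N_1$ down to $N_0$, we obtain
\[
  \pi_i^2\le(N_0+1)\exp\Bigl(-\frac\delta4\sum_{N_0<N\le N_1}|S_i(N)|^{-2}\Bigr).
\]
By disjointness and convexity, the average of $|S_i(N)|^{-2}$ over $i$ is at
least $Z^2|B_N|^{-2}$. By convexity again, the sum of $|B_N|^{-2}$ over a block
$(\ell,2\ell]\subseteq(N_0,N_1]$ is at least $\ell^3/V_{2\ell}^2\ge1/(8K^2)$.
There are at least $\frac14\log N_1$ disjoint such blocks. Hence
$\pi_i\le N_1^{1/2-\gamma Z^2}$ for some $i$, and \eqref{eq.stop} gives
\begin{equation}\label{eq.lower}
  H\ge N_1^{\gamma Z^2-1}.
\end{equation}

{\em Iteration.}
By \eqref{eq.upper} and \eqref{eq.lower}, $3Z'+4\ge\gamma Z^2$. If
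$Z\ge8/\gamma$, this implies $\gamma Z'/4\ge(\gamma Z/4)^2$. Suppose that
\eqref{eq.bounded} fails at a large $N_0$. Apply the last inequality repeatedly
along $N_{j+1}=\lceil N_j^{3/2}\rceil$, starting from $J=[2\delta,1-2\delta]$.
The intervals stay inside $[\delta,1-\delta]$, because
$2\sum_j(\log N_j)^{-1/20}<\delta$ for large $N_0$. We find that $B_{N_j}$ has
at least $2^{2^j}$ runs. This is impossible, since $\log N_j=O((3/2)^j)$. So
\eqref{eq.bounded} holds.

The bound $8/\gamma$ does not depend on $\tau$. Take $\tau_j\to0$, and choose a
new sequence $N_j\to\infty$ such that $|B_{N_j}|=O(\sqrt{N_j})$ and
\eqref{eq.bounded} holds at $N_j$ with $\tau=\tau_j$. Build $Q_j$ as above from
the runs counted in \eqref{eq.bounded}. The degrees of the $Q_j$ are bounded,
and the runs have length $o(N_j)$. So a subsequence of $(Q_j)$ converges to the
square of a monic real polynomial $P$. For nonnegative $g\in\cG$ supported in
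$[2\delta,1-2\delta]$ we have $L(\cB_{N_j}(gQ_j))\ge-\tau_j\|g\|_\infty$, and
hence $L(gP^2)\ge0$. Write $P=(u-p)^mP_1$ with $P_1(p)\ne0$. Replacing $g$ by
$g/P_1^2$, for $g$ supported near $p$, proves the lemma.
\eop

The next lemma concerns the functionals that appear when $L$ is rescaled at a
point. Fix $m\ge1$. For an entire function $\Psi$ put
\[
  T\Psi(w)=w^{2-2m}\Bigl(\Psi(w)-\sum_{j<2m-2}\frac{\Psi^{(j)}(0)}{j!}w^j\Bigr).
\]
Given real $\alpha,\beta$ and a finite nonnegative measure $\nu$ on $\R$, put
\begin{equation}\label{eq.levy}
  \cA\Psi=\alpha\Psi(0)+\beta\Psi'(0)
  +\int\frac{(1+w^2)\Psi(w)-\Psi(0)-w\Psi'(0)}{w^2}\,d\nu(w),
\end{equation}
where the integrand is extended continuously to $w=0$.\footnote{The equations
of motion for zeros under the heat flow, used in the next proof, are well
known; see \cite{CSV}. Following the smallest gap between zeros is an idea that
goes back to M.~Riesz; see \cite{FR}.}

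\begin{lemma}\label{lem.heat}
Suppose that $(\alpha,\beta)\ne(0,0)$ and $\cA1=\alpha+\nu(\R)\le0$. Then the
function $U(y)=\cA T\,e^{wy-w^2/2}$, where $\cA T$ acts in the variable $w$, is
negative on a set of Lebesgue measure at least $2$.
\end{lemma}

\proof
For $r>0$ let $U_r(y)=\cA T\,e^{wy-rw^2/2}$, so that $U=U_1$. This function is
entire in $y$ and smooth in $r$, and
\begin{equation}\label{eq.heat}
  \partial_rU_r=-\tfrac12U_r'',\qquad
  U_r^{(2m)}(y)=\int(1+w^2)\,e^{wy-rw^2/2}\,d\nu(w).
\end{equation}
If $\nu=0$, then $U^{(2m-2)}(y)=\alpha+\beta y$. So in all cases $U\not\equiv0$,
and the zeros of $U$ form a null set.

Replacing $(\alpha,\nu)$ by $(\alpha-\eps,\nu+\eps\delta_0)$ adds
$\eps\He_{2m}/(2m)!$ to $U$. Here $\He_{2m}$ is the monic Hermite polynomial for
the weight $e^{-y^2/2}$. The new negativity set lies in
$\{U\le0\}\cup\{\He_{2m}<0,\ 0<U<C\eps\}$, and the measure of the second set
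tends to zero with $\eps$. We may therefore assume that $\nu(\{0\})>0$.

Now $U_r^{(2m)}$ is bounded below by a positive constant. So $U_r$ tends to
$+\infty$ at both ends of $\R$, and it has at most $2m$ real zeros, counted with
multiplicity. We claim that it changes sign $2m$ times. If not, there is a monic
polynomial $P$ of degree at most $2m-2$ with $PU_r\ge0$. Put
$\widetilde P(w)=\int P(y)e^{-(y-rw)^2/2r}dy$. This is a polynomial of the same
degree with positive leading coefficient, so $T\widetilde P$ is a nonnegative
constant. Then
\[
  0<\int P(y)U_r(y)\,e^{-y^2/2r}\,dy=\cA T\widetilde P\le0,
\]
which is absurd. (Fubini's theorem applies because
$\int|P(y)|e^{-(y-rw)^2/2r}dy=O(|w|^{2m-2})$ for $|w|\ge1$.)

Thus $U_r$ has exactly $2m$ real zeros $y_1(r)<\dots<y_{2m}(r)$. They are
simple, and hence smooth in $r$. Write $U_r(y)=G(y)\prod_i(y-y_i)$. Then $G(y)$
is the divided difference of $U_r$ at $y,y_1,\dots,y_{2m}$. By the
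Hermite--Genocchi formula it is the integral of
$U_r^{(2m)}(s_0y+\sum_is_iy_i)$ over the simplex $s_i\ge0$,
$s_0+\dots+s_{2m}=1$. By \eqref{eq.heat}, $G$ is therefore a positive mixture of
exponentials, and $G'/G$ is nondecreasing. The heat equation gives
\[
  \dot y_i=\frac{U_r''(y_i)}{2U_r'(y_i)}
  =\sum_{j\ne i}\frac1{y_i-y_j}+\frac{G'(y_i)}{G(y_i)},
\]
and consequently
\begin{equation}\label{eq.gaps}
  \dot y_{i+1}-\dot y_i\;\ge\;\frac2{y_{i+1}-y_i}
  -\sum_{j\ne i,i+1}\frac{y_{i+1}-y_i}{(y_{i+1}-y_j)(y_i-y_j)} .
\end{equation}

The zeros $\zeta_1<\dots<\zeta_{2m}$ of $\He_{2m}$ satisfy
$\sum_{j\ne i}(\zeta_i-\zeta_j)^{-1}=\zeta_i/2$. So at $y=\zeta$ the right side
of \eqref{eq.gaps} equals $(\zeta_{i+1}-\zeta_i)/2$. Consider the locally
Lipschitz function
\[
  \vartheta(r)=\min_i\frac{y_{i+1}-y_i}{\zeta_{i+1}-\zeta_i}>0 .
\]
We have $|y_j-y_l|\ge\vartheta|\zeta_j-\zeta_l|$ for all $j,l$. Hence, for a
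minimizing index $i$, the right side of \eqref{eq.gaps} is at least
$(\zeta_{i+1}-\zeta_i)/(2\vartheta)$. It follows that $(\vartheta^2)'\ge1$
almost everywhere on $(0,1)$, so $\vartheta(1)\ge1$.

The set $\{U<0\}=\bigcup_i(y_{2i-1}(1),y_{2i}(1))$ thus has measure at least
$\sum_{i=1}^m(\zeta_{2i}-\zeta_{2i-1})$. For $m=1$ this sum is $2$. For $m\ge2$,
note that $e^{-y^2/4}\He_{2m}(y)$ solves $v''+(2m+\frac12-\frac14y^2)v=0$. By
Sturm's comparison theorem, the sum is at least $\pi m/\sqrt{2m+1/2}>2$.
\eop

\begin{lemma}\label{lem.interior}
If $0<p<1$ and $L$ is not positive near $p$, then $\Theta(p)\ge2\sqrt{p(1-p)}$.
\end{lemma}

\proof
Put $v=u-p$, and let $m\ge1$ be the least integer allowed in
Lemma~\ref{lem.urn}. Choose a cutoff $\chi$, equal to $1$ near $p$, such that
$\chi v^{2m}L$ is a nonnegative measure $\mu$. The functional
$\Lambda=\chi v^{2m-2}L$ is not positive near $p$. It satisfies
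\[
  \Lambda(g)=\Lambda(1)g(p)+\Lambda(v)g'(p)
  +\int\frac{g(u)-g(p)-vg'(p)}{v^2}\,d\mu(u)
\]
for polynomials $g$, and hence for all $g\in\cX$.

Let $\eps=\sqrt{p(1-p)/N}$ and $w=v/\eps$. In the variable $w$, the functional
$\Lambda$ has the form \eqref{eq.levy}; call it $\cA_N$. Its measure $\nu_N$ is
the image of $d\mu/(\eps^2+v^2)$, and
\[
  \alpha_N=\Lambda\Bigl(\frac1{1+w^2}\Bigr),\qquad
  \beta_N=\Lambda\Bigl(\frac w{1+w^2}\Bigr),\qquad
  \alpha_N+\nu_N(\R)=\Lambda(1).
\]
Put $M_N=|\alpha_N|+|\beta_N|+\nu_N(\R)$. Any sequence of values of $N$ tending
to infinity has a subsequence along which $(\alpha_N,\beta_N,\nu_N)/M_N$
converges, vaguely in the last entry, to a triple $(\alpha,\beta,\nu)$. We
check that $M_N$ stays away from zero and that this triple satisfies the
hypotheses of Lemma~\ref{lem.heat}.

If $M_N\to\infty$, then $\nu_N(\R)/M_N\to-\alpha$. So $\alpha+\nu(\R)\le0$ and
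$2|\alpha|+|\beta|=1$, as required. This covers the case
$\int v^{-2}d\mu=\infty$, which includes that of an atom at $p$. If the integral
is finite, we can write
$\Lambda(g)=\alpha_*g(p)+\beta_*g'(p)+\int gv^{-2}d\mu$. Then
$\alpha_N\to\alpha_*$, $\beta_N=\beta_*/\eps+o(1)$, and $\nu_N\to0$ vaguely with
bounded mass. If $\beta_*\ne0$, then again $M_N\to\infty$. If $\beta_*=0$, then
$\alpha_*<0$ because $\Lambda$ is not positive, and the limit is $(\alpha,0,0)$
with $\alpha<0$.

Now fix $y\in\R$. Let $n=\lfloor Np+y\sqrt{Np(1-p)}\rfloor$ and
\[
  \Psi_N(w)=\Bigl(\frac up\Bigr)^n\Bigl(\frac{1-u}{1-p}\Bigr)^{N-n},
  \qquad u=p+\eps w .
\]
Taylor expansion of the logarithm shows that $\Psi_N(w)\to e^{wy-w^2/2}$
locally uniformly in $\C$. By log-concavity, the convergence is also uniform on
the whole range $0\le u\le1$. Regarding $\Psi_N$ as a function of $u$ when we
apply $L$, we have
\[
  L(\Psi_N)=L\bigl((1-\chi)\Psi_N\bigr)
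  +\sum_{j<2m-2}\eps^{-j}\frac{\Psi_N^{(j)}(0)}{j!}L(\chi v^j)
  +\eps^{2-2m}\cA_NT\Psi_N .
\]
For $u$ in a fixed complex neighborhood of the support of $1-\chi$, $\Psi_N$ is
exponentially small in $N$. So the first term tends to zero, by Cauchy's
estimates and Lemma~\ref{lem.gevrey}. The sum is $O(\eps^{3-2m})$. The integrand
in $\cA_NT\Psi_N$ converges, uniformly on the support of $\nu_N$, to a continuous
function that vanishes at infinity. Hence, along our subsequence,
\[
  \eps^{2m-2}L(\Psi_N)/M_N\;\longrightarrow\;U(y).
\]
Since $L(\Psi_N)$ has the sign of $c_{n,N-n}$, we eventually have $n\in B_N$
whenever $U(y)<0$. For each $\delta>0$, Fatou's lemma and Lemma~\ref{lem.heat}
now give
\[
  \liminf\frac{\#\{n\in B_N:\ |n/N-p|<\delta\}}{\sqrt{Np(1-p)}}\ge2
\]
along the subsequence. The sequence we started from was arbitrary, so the lemma
follows.
\eop

We turn to the endpoints. The point $u=0$ corresponds to $z=\infty$. Let us say
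that $\varphi$ has {\em lower type zero}\/ if there are $R_j\to\infty$ such
that, for every $\theta<\pi$,
\[
  \sup\{\log^+|\varphi(z)|:\ R_j/2\le|z|\le2R_j,\ |\arg z|\le\theta\}=o(R_j).
\]
The reflection $u\mapsto1-u$ replaces $\varphi$ by
$\varphi^*(z)=z^{-1}\varphi(1/z)$.

\begin{lemma}\label{lem.type}
If $\Theta(0)=0$, then $\varphi$ has lower type zero.
\end{lemma}

\proof
Fix $r,\delta\in(0,1)$, and consider the numbers $a_N(n)r^{n/2}$ with
$n<\delta N$. They have at most $2|B_N\cap[0,\delta N)|$ changes of sign. On
$[0,1]$ their generating polynomial differs from $\Phi_N(s\sqrt r)$ by at most
$A_N(1)r^{\delta N/2}$, which tends to zero by \eqref{eq.A1}. So
Lemma~\ref{lem.signs} gives
\[
  \log^+A_N(r)\le C\bigl(|B_N\cap[0,\delta N)|+1\bigr)\qquad(N\text{ large}),
\]
where $C$ depends on $r$ but not on $\delta$. Since $\Theta(0)=0$ and $A_N(r)$
increases with $r$, a diagonal argument gives $N_j\to\infty$ with
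$\log^+A_{N_j}(r)=o(\sqrt{N_j})$ for every $r<1$.

For $N'\le N$, iteration of \eqref{eq.pascal} gives
\[
  a_{N'}(n')=\sum_na_N(n)\binom{N'}{n'}\binom{N-N'}{n-n'}\Big/\binom Nn .
\]
Apply Maclaurin's inequality to the $n$th elementary symmetric mean of $N'$
copies of $r$ and $N-N'$ copies of $1$. It yields
$A_{N'}(r)\le A_N\bigl(1-(1-r)N'/N\bigr)$. We use this for
$\eta N_j\le N'\le N_j$, use \eqref{eq.Ar} for $N'<\eta N_j$, and let
$\eta\downarrow0$. The result is that
\[
  \ell_j(r):=\max_{N\le N_j}\log^+A_N(r)=o(\sqrt{N_j})\qquad\text{for every }r<1.
\]
A second diagonal argument gives $R_j$ with $N_j^{1/4}\le R_j=o(\sqrt{N_j})$ and
$\ell_j(r)=o(R_j)$ for every $r<1$.

Now use \eqref{eq.sector} with $R_j/2\le|z|\le2R_j$. The terms with $N\le N_j$
contribute at most $(N_j+1)e^{\ell_j(r)}=e^{o(R_j)}$. For large $j$, each term
with $N>N_j$ is at most $e^{-\sqrt N}$, by \eqref{eq.Ar} and
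$R_j=o(\sqrt{N_j})$.
\eop

\begin{lemma}\label{lem.end}
Suppose that $L$ is positive near every $p\in(0,1)$, and that $\varphi$ and
$\varphi^*$ have lower type zero. Then ${\bf c}$ is a Hausdorff moment sequence.
\end{lemma}

\proof
We smooth $\varphi$ and then divide it by a Stieltjes function that has the same
argument on the cut.\footnote{This uses the exponential representation of
Aronszajn and Donoghue \cite{AD}. The resulting factorization is modeled on that
of generalized Nevanlinna functions \cite{DLLS}.}
Let $\eps>0$, let $\omega$ be a smooth probability density supported in
$[\frac12,2]$, and put
\[
  \psi(z)=\int\varphi(sz)\,\omega(s)\,ds+\eps z^{-1/2}.
\]

Given a compact interval $I\subset(0,\infty)$, take a cutoff $\chi$ supported in
$(0,1)$ and equal to $1$ near $\{1/(1+t):t\in I\}$. Split $L=\chi L+(1-\chi)L$ in
Lemma~\ref{lem.gevrey}. This writes $\varphi$ as the Stieltjes transform of a
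nonnegative measure with compact support in $(0,\infty)$, plus a function that
is analytic near $-I$ and real on $-I$. Averaging against $\omega$ gives the
measure a smooth density. By Plemelj's formula, $\psi$ therefore extends
continuously to the upper side of $(-\infty,0)$, with smooth boundary values
and $\Im\psi(-t+i0)<0$.

Let $\xi(t)=-\pi^{-1}\arg\psi(-t+i0)\in(0,1)$, and define
\[
  S(z)=\exp\int_0^\infty\Bigl(\frac1{z+t}-\frac1{1+t}\Bigr)\xi(t)\,dt,
  \qquad E=\psi/S .
\]
Since $\xi$ is smooth, $S$ has continuous nonzero boundary values on each side
of $(-\infty,0)$, with the same argument as those of $\psi$. By Schwarz
reflection, $E$ is analytic in $\C\setminus\{0\}$ and positive on $(-\infty,0)$.
We shall show that $E$ is constant.

Replacing $\xi$ by $1-\xi$ turns $S$ into $1/(zS)$. Both functions are positive
on $(0,\infty)$ and have nonpositive imaginary part in the upper half-plane. So
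both belong to $\cS_1$ \cite[p.~127]{Akhiezer}. As they equal $1$ at $z=1$, they
are averages of $(1-u+zu)^{-1}$ over $u\in[0,1]$. For $|z|\ge1$ we have
$|1-u+zu|\ge\cos(\frac12\arg z)$, and therefore
\begin{equation}\label{eq.E}
  |E(z)|\le\frac{|z|\,|\psi(z)|}{\cos(\frac12\arg z)}\qquad(|z|\ge1).
\end{equation}

Let $E_0$ be the entire part of the Laurent series of $E$. By \eqref{eq.global}
and \eqref{eq.E}, $\log|E_0(z)|\le C|z|^6|\Im z|^{-4}$ for $|z|\ge2$. By the
Levinson--Sj\"oberg theorem \cite{Domar}, the subharmonic functions in a disc
that are majorized by $|\Im z|^{-4}$ are uniformly bounded above on compact
subsets. Applying this to constant multiples of $\log|E_0|$, in discs of radius
$2$ centered on the real axis, we get $\log^+|E_0(z)|=O(|z|^6)$.

By \eqref{eq.type} and \eqref{eq.E}, $E_0$ is of exponential type in
$|\arg z|\le15\pi/16$. The remaining sector has opening $\pi/8<\pi/6$. So the
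Phragm\'en--Lindel\"of principle shows that $E_0$ is of exponential type in the
whole plane. Since $\varphi$ has lower type zero, the mean of $\log^+|E_0|$ over
$|z|=R_j$ is then $o(R_j)$. By subharmonicity, so is its maximum over
$|z|\le R_j/2$.

By \eqref{eq.half} and \eqref{eq.E}, $E_0(z)=O(|z|^2)$ for $\Re z\ge2$. The
Phragm\'en--Lindel\"of principle for a half-plane needs the growth bound only
along a sequence of radii. It shows that $E_0(z)/(z-3)^2$ is bounded for
$\Re z\le2$. So $E_0$ is a polynomial. Its degree is at most one, because
\eqref{eq.half} and \eqref{eq.E} give $E(x)=O(x)$ as $x\to+\infty$. For large
$x$ we have $\psi(x)\ge\eps x^{-1/2}-C/x>0$, so $E$ is positive at both ends of
the real axis. Hence $E_0$ is constant, and $E$ is bounded near $\infty$.

Next, $E(1/z)=\psi^*(z)/S^*(z)$, where the star has the same meaning as for
$\varphi$. Here
\[
  \psi^*(z)=\int\varphi^*(z/s)\,s^{-1}\omega(s)\,ds+\eps z^{-1/2},
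\]
and $1/(zS^*)=(1/(zS))^*$ is again an average of $(1-u+zu)^{-1}$. So the same
argument shows that $E$ is bounded near $0$.

Thus $E$ is a positive constant, and $\psi\in\cS_1$. It follows that
$(-1)^n\psi^{(n)}(1)/n!$ is a Hausdorff moment sequence. Let $\eps\to0$ and let
the support of $\omega$ shrink to $\{1\}$. This sequence then tends to ${\bf c}$,
so $c_{n,k}\ge0$ for all $n$ and $k$.
\eop

\proofof{Theorem~\ref{thm.seq}}
Suppose that no $p$ has the stated property. Then $\Theta(0)=\Theta(1)=0$, and
$\Theta(p)<2\sqrt{p(1-p)}$ for $0<p<1$. By Lemma~\ref{lem.interior}, $L$ is
positive near every point of $(0,1)$. By Lemma~\ref{lem.type} and reflection,
$\varphi$ and $\varphi^*$ have lower type zero. Lemma~\ref{lem.end} shows that
${\bf c}$ is a Hausdorff moment sequence.
\eop

\proofof{Theorem~\ref{thm.main}}
Functions in $\cS_\lambda$ are real-analytic, so (a) implies (b) and (c) by
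Theorem~\ref{thm.sokal}. For the converses we use the sequences introduced in
\cite{Sokal}:
\begin{equation}\label{eq.cx}
  c_n(x)=\frac{(-x)^nf^{(n)}(x)}{(\lambda)_n},\qquad\text{for which}\qquad
  c_{n,k}(x)=\frac{x^nF_{n,k}(x)}{(\lambda)_{n+k}} .
\end{equation}
Whenever ${\bf c}(x)$ satisfies (H1) and (H2), we write $L_x$, $\varphi_x$ and
$\Theta_x$ for the associated objects. If in addition $f$ is real-analytic, then
\begin{equation}\label{eq.rep}
  f(y)=L_x\bigl((1-u+uy/x)^{-\lambda}\bigr)\qquad(y>0),
\end{equation}
because both sides are analytic in $y$ and have the same Taylor series at $x$.
If $L_x$ is a nonnegative measure, the substitution $t=x(1-u)/u$ in
\eqref{eq.rep} shows that $f\in\cS_\lambda$, with $C_0$ the mass at $u=0$.

(c) $\Longrightarrow$ (a): At the given point, $\liminf|B_N|/\sqrt N=0$. So
$\Theta_x\equiv0$, and $L_x$ is a nonnegative measure by Theorem~\ref{thm.seq}.

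(b) $\Longrightarrow$ (a): Every ${\bf c}(x)$ satisfies (H1) and (H2), with
$K=1$. In particular ${\bf c}(x)$ is bounded, so the Taylor series of $f$ at $x$
has radius of convergence at least $x$. By the Pringsheim--Boas theorem
\cite{Boas}, a smooth function whose Taylor radii are locally bounded away from
zero is real-analytic. So \eqref{eq.rep} holds for every $x$. It remains to
verify the hypotheses of Lemma~\ref{lem.end} for $L_1$.

Fix $x>0$ and put $q(u)=1-u+u/x$. Differentiating \eqref{eq.rep} at $y=1$ gives
\begin{equation}\label{eq.transfer}
  L_1(g)=L_x\Bigl(q(u)^{-\lambda}\,g\Bigl(\frac u{x\,q(u)}\Bigr)\Bigr)
\end{equation}
for $g=u^n$, and so for all polynomials. This extends to $g\in\cG$. Indeed, the
polynomials $\cB_Ng$ obey the Gevrey bounds of $g$ and converge to $g$ with all
derivatives. The corresponding arguments of $L_x$ then obey uniform Gevrey
bounds and converge with all derivatives, so they converge in $\cX$.

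If $\Theta_x(\frac12)\ge1$, summation over $N$ gives
$\liminf V_N(x)/N^{3/2}\ge\frac23$, contrary to (b). So $L_x$ is positive near
$\frac12$, by Lemma~\ref{lem.interior}. By \eqref{eq.transfer}, $L_1$ is
positive near $1/(1+x)$. As $x$ varies, this point runs through all of $(0,1)$.

Next put $w=1/(1-z)$, so that $(1-u+zu)^{-1}=w/(w-u)$. The quotient
$\bigl(q(u)^{1-\lambda}-q(w)^{1-\lambda}\bigr)/(w-u)$ stays bounded in $\cX$ as
$w\to0$. So \eqref{eq.transfer} gives, as $z\to\infty$ in the cut plane,
\[
  \varphi_1(xz)=L_x\Bigl(\frac{q(u)^{1-\lambda}}{1-u+zu}\Bigr)
  =q(w)^{1-\lambda}\varphi_x(z)+O(1).
\]
Applying \eqref{eq.type} to $\varphi_x$, with $K=1$, we obtain
\[
  \limsup_{z\to\infty,\ |\arg z|\le\theta}\frac{\log^+|\varphi_1(z)|}{|z|}
  \le\frac{C_\theta}x .
\]
Since $x$ may be arbitrarily large, $\varphi_1$ has lower type zero.

Finally, \eqref{eq.rep} gives
\[
  y^{-\lambda}f(1/y)=x^\lambda L_x\bigl((u+(1-u)xy)^{-\lambda}\bigr).
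\]
So the functional attached to $y^{-\lambda}f(1/y)$ at the point $1/x$ is
$x^\lambda$ times the reflection of $L_x$. This function therefore satisfies (b)
too, and the preceding paragraph shows that $\varphi_1^*$ has lower type zero.
By Lemma~\ref{lem.end}, $L_1$ is a nonnegative measure, and $f\in\cS_\lambda$.
\eop

We close with a question. The proof of (b) $\Longrightarrow$ (a) uses only two
properties of $V_N(x)/N^{3/2}$: its upper limit is bounded independently of $x$,
and its {\em lower}\/ limit is less than $2/3$ at each $x$. We do not know
whether the first property can be dropped.

\end{document}
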